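# Braid stability from the Cauchy–Binet formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchings proved that the braid formed by finitely many nondegenerate periodic orbits of an area-preserving surface diffeomorphism survives Hofer-small Hamiltonian perturbations. His proof rests on the index inequality and the partition conditions of embedded contact homology (ECH). We prove the full theorem using ordinary Floer cylinders, one determinant, and the double point formula for a closed immersed surface.

## 1. Introduction

Let $(\Sigma,\omega)$ be a compact surface with an area form, and let $\phi$ be a diffeomorphism preserving $\omega$. Call $\phi$ *boundary-admissible* if each boundary circle has a collar, with coordinates $r\le0$ and $\vartheta\in\mathbb R/\mathbb Z$, on which $\phi$ fixes $r$ and adds an irrational constant to $\vartheta$. The mapping torus is
$$Y=Y_\phi=[0,1]\times\Sigma\,/\,(1,p)\sim(0,\phi(p)).$$
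A *braid* is a link in $Y$ transverse to the fibres of $\pi:Y\to\mathbb R/\mathbb Z$. We identify a finite set of simple periodic orbits with the braid that it traces.

Let $H:Y\to\mathbb R$ be smooth, with each $H_t=H(t,\cdot)$ locally constant near $\partial\Sigma$. Define the vertical vector field $X_H$ by $\omega(X_{H_t},\cdot)=dH_t$, and let $\varphi_t$ be the isotopy of $\Sigma$ that it generates. Put
$$\phi_H=\phi\circ\varphi_1,\qquad \|H\|=\max H-\min H.$$
The map $f_H(t,p)=(t,\varphi_t^{-1}(p))$ is a diffeomorphism $Y_\phi\to Y_{\phi_H}$. A fixed point of $\phi^k$, or an orbit of period $k$, is *nondegenerate* if $1$ is not an eigenvalue of $d\phi^k$ there.

**Theorem.** *Let $\phi$ be boundary-admissible, and let $\alpha$ be a finite set of nondegenerate simple periodic orbits of $\phi$. There is $\delta>0$ with the following property. Suppose that $\|H\|<\delta$ and that, for each period $k$ occurring in $\alpha$, all fixed points of $\phi_H^k$ are nondegenerate. Then $f_H(\alpha)$ is isotopic through braids to a set of simple periodic orbits of $\phi_H$.*

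This is the main theorem of Hutchings [H2, Theorem 1.7], where nondegeneracy is assumed for all iterates of $\phi_H$.

**Previous results.** Alves and Meiwes [AM] first proved braid stability, for freely homotopic fixed points of Hamiltonian diffeomorphisms of closed surfaces and the disc. Morabito [M] proved a version for the disc using generating functions. Alves, Meiwes and Sohn [AMS] replaced the Hofer distance by a spectral distance. Grunder [G] obtained quantitative stability from a Floer theory of braid isotopies. These results concern pure braids of fixed points of Hamiltonian maps. To my knowledge, [H2] is the only previous proof for arbitrary periods and arbitrary mapping classes.

**What is new.** The contribution is the proof. As in [AM, H2], we run Floer cylinders from $\alpha$ to orbits of $\phi_H$ and back. The difficulty is that the intermediate orbits may be multiply covered or repeated, in which case they do not form a braid.

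Hutchings controls these degenerations with the ECH index inequality, which depends on asymptotic writhe estimates. He uses its equality case to obtain partition conditions, and then counts gluings separately for elliptic, positive hyperbolic and negative hyperbolic orbits.

Here the degenerations drop out of the count without being analysed:

* Weighting cylinders by roots of unity removes multiply covered orbits.
* Taking a determinant removes repeated orbits.

The remaining cylinders have disjoint, simply covered ends, so an elementary homological argument shows that they are embedded.

We use no ECH index, writhe estimates, partition conditions or holomorphic currents. The only analysis is the standard theory recalled in §2, on which [H2] also relies. The proof gives
$$\delta=\min_{\gamma\in\alpha}\frac{\hbar(\gamma)}{\operatorname{period}(\gamma)},\tag{1}$$
where $\hbar(\gamma)$ is the energy gap of the single orbit $\gamma$ from Lemma 1. In [H2], an energy gap is divided by the total number of strands.

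**Sources of ideas.** The energy gap and the neck-stretching scheme follow [AM, H2], and keeping track of the total homology class follows [H2]. For fixed points, [AM] already selects orbits by linear algebra. The determinant packages a cancellation by exchange of cylinders that appears in [H2, G]. Eigenspaces of loop rotation were used in Hofer geometry by Polterovich and Shelukhin [PS]. Lemma 2 is the argument of Hutchings and Nelson [HN, Lemma 2.5(a)].

## 2. Standard facts about Floer cylinders

Let $\xi=\ker d\pi$, and let $V_0$ be the suspension vector field on $Y$. We also write $\omega$ for the closed 2-form on $Y$ that restricts to $\omega$ on the fibres and annihilates $V_0$. For $G:Y\to\mathbb R$, put $V_G=V_0+X_G$.

The map $f_H$ preserves fibres and carries $V_H$ to the suspension field of $\phi_H$. So our task is to find a set $\beta$ of simple closed orbits of $V_H$ that is isotopic to $\alpha$ through braids in $Y$.

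### Loops and cylinders

A *$k$-loop* is a smooth map $x:\mathbb R/k\mathbb Z\to Y$ with $\pi(x(t))=t \bmod 1$. It is a *$k$-orbit* of $V_G$ if $\dot x=V_G(x)$. Thus $k$-orbits correspond to fixed points of $\phi_G^k$. The shift
$$(Tx)(t)=x(t+1)$$
generates an action of $\mathbb Z/k$. A $k$-orbit is simple exactly when $T^jx\ne x$ for $0<j<k$.

A *datum* $D=(G_s,J_s)_{s\in\mathbb R}$ is a smooth family of functions on $Y$ and $\omega$-compatible complex structures on $\xi$, independent of $s$ near each of $\pm\infty$. A *solution* of period $k$ is a smooth family $u(s,\cdot)$ of $k$-loops satisfying
$$\partial_su+J_s\bigl(\partial_tu-V_{G_s}(u)\bigr)=0.$$
This is the usual Floer equation for $\phi^k$. Since the datum is defined on $Y$, the shift $T$ acts on solutions.

The *energy* of $u$ is $E(u)=\iint\omega(\partial_su,J_s\partial_su)\,ds\,dt$. Its *graph* is the immersion $(s,t)\mapsto(s,u(s,t))$ into $\mathbb R\times Y$, which is transverse to $\xi$. We call $u$ *stationary* if $\partial_su=0$. We say that $u$ runs *from $x_-$ to $x_+$* if it converges to nondegenerate $k$-orbits $x_\pm$ as $s\to\pm\infty$. The convergence is then exponential.

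Let $\Gamma$ be the additive group of linear functionals on the space of closed 2-forms on $Y$. A solution from $x_-$ to $x_+$ has a *class*
$$[u]\in\Gamma,\qquad [u](\eta)=\int u^*\eta .$$
The class is invariant under $T$ and under homotopies with fixed limits, and is additive under concatenation.

The Floer equation gives $\omega(\partial_su,J_s\partial_su)=\omega(\partial_su,\partial_tu)+dG_s(\partial_su)$. If $G_s=0$ for large $|s|$, integration yields
$$E(u)\le [u](\omega)+k\,\kappa(D),\qquad \kappa(D):=\int_{\mathbb R}\max_Y(-\partial_sG_s)\,ds. \tag{2}$$

Suppose $D^-$ and $D^+$ depend on $s$ only in $[-1,1]$, and the positive end of $D^-$ equals the negative end of $D^+$. For $R>1$, the *stretched datum* $D^-\#_RD^+$ equals $D^-_{s+R}$ for $s\le0$ and $D^+_{s-R}$ for $s\ge0$.

### The boundary

If $\partial\Sigma\neq\emptyset$, prolong each collar by a half-cylinder $r\ge0$. Extend $\phi$ by the same rotation, $\omega$ by a rotation-invariant area form, and each $H_t$ by constants. On $\{r\ge0\}$ we require all data to satisfy $X_{G_s}=0$ and $J_s\partial_r=\pm\partial_\vartheta$, with the sign given by the orientation.

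This region has no periodic orbits, and $r\circ u$ is harmonic wherever it is positive. By the maximum principle, solutions between periodic orbits stay in the original compact $Y$. So we consider only solutions in $Y$, and the facts below hold as for closed surfaces.

No solution lies in $\partial Y$ over a whole interval of $s$. Otherwise $\partial_su$ and $J_s\partial_su$ would both be tangent to $\partial\Sigma$, hence zero, and $\partial Y$ would contain a periodic orbit.

### The facts we use

For (F1), (F4) and (F5), see [S] and [AD, Chapters 6–11]. For the setting of a general symplectomorphism, see [DS].

**(F1) Index.** A solution from $x_-$ to $x_+$ has Fredholm index $\mu(x_+)-\mu(x_-)$, where $\mu$ is the Conley–Zehnder index in a trivialization of $u^*\xi$. It is *regular* if the linearized operator is onto. In that case the nearby solutions form a manifold whose dimension is the index. For an $s$-independent datum, the stationary solution at a nondegenerate orbit is regular of index $0$.

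In dimension two, an orbit $x$ has a rotation number $\theta\in\mathbb R$, and its nondegenerate covers satisfy
$$\mu(x^d)=\lfloor d\theta\rfloor+\lceil d\theta\rceil. \tag{3}$$
Changing the trivialization shifts $\theta$ by an arbitrary integer [HN, §2.1].

**(F2) Positivity** [MS, Chapter 2 and Appendix E]. Graphs of solutions are holomorphic for the almost complex structure that equals $J_s$ on $\xi$ and sends $\partial_s$ to $V_{G_s}$. Consider two solutions for the same datum, possibly of different periods, as maps on $\mathbb R^2$. Either they are equal, or they agree only at isolated points, each of which is a positive intersection of the graphs. In particular, if $T^ju\ne u$ for $0<j<k$, the graph of $u$ has only isolated double points.

**(F3) Transversality.**

(a) Fix $H$. For generic $s$-independent $J$, every nonstationary solution for $(H,J)$ with nondegenerate limits and somewhere injective graph is regular. Because it can be translated, its index is at least $1$. See [H1, Lemma 9.12(b)] and [W, Theorem 8.1].

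(b) After an arbitrarily small perturbation of $G$ supported in $[-1,1]\times Y$, every solution between nondegenerate orbits, at least one of which is simple, is regular. The parametrized statement holds in the interior of a path of data, keeping its endpoints fixed.

Part (b) is the usual Sard–Smale argument. The symmetry $T$ causes no difficulty, for the following reason. By (F2), the graph is injective over some open subset of $(-1,1)\times\operatorname{int}Y$ that it meets. There the variation of $X_G$ along the graph can be prescribed freely. So a cokernel element of the universal linearized operator vanishes on an open set, and hence everywhere by unique continuation.

**(F4) Compactness.** Fix $k$ and an energy bound smaller than the area of every component of $\Sigma$, so that no sphere can bubble off. Let the data range over a compact path with fixed behaviour outside a bounded $s$-interval, or over $D^-\#_RD^+$ with $R\to\infty$. Then every sequence of $s$-translates of solutions has a subsequence converging in $C^\infty_{\rm loc}$.

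A sequence of solutions with fixed limits has a subsequence converging to a broken solution, provided each end and neck is of one of two kinds:

* All its $k$-orbits are nondegenerate. Then finitely many nonstationary solutions of the $s$-independent equation may break off there.
* It is an end on which the sequence approaches its limit orbit uniformly. Then nothing breaks off there.

Index and class are additive in the limit, and total energy does not increase.

**(F5) Gluing.** Let $u$ be a solution for $D^-$ from $x$ to $y$, and let $v$ be a solution for $D^+$ from $y$ to $x'$. Suppose both are regular of index $0$. For all large $R$ there is exactly one solution for $D^-\#_RD^+$ from $x$ to $x'$ close to the broken solution $(u,v)$. It is regular, of index $0$ and class $[u]+[v]$. Our cylinders and orbits are parametrized, so this holds whether or not $y$ is simple.

## 3. From $\alpha$ to $\phi_H$ and back

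Fix a compatible complex structure $J^0$ on $\xi$, and let $D^0=(0,J^0)$. We measure distances between $k$-loops in the $C^0$ metric. The two lemmas below will rule out unwanted breaking.

**Lemma 1.** *Let $x$ be a nondegenerate $k$-orbit of $V_0$. There is $\hbar>0$, smaller than the area of every component of $\Sigma$, with the following property. The solutions for $D^0$ on $\{s\le0\}$ that have energy at most $\hbar$ and tend to $x$ as $s\to-\infty$ do so uniformly. The same holds on $\{s\ge0\}$ as $s\to+\infty$.*

*Proof.* Choose $\rho>0$ so small that the closed $\rho$-ball about $x$ contains no other $k$-orbit, and all its loops lie in a solid torus around $x$. On this solid torus $\omega$ is exact.

For small $\hbar$, no solution on the whole cylinder with energy at most $\hbar$ contains a loop at distance exactly $\rho$ from $x$. Otherwise, letting the energy tend to zero and applying (F4), we would obtain a $k$-orbit at distance $\rho$ from $x$.

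Suppose the convergence is not uniform. Then there are $\rho'\in(0,\rho)$, solutions $u_n$, and $s_n\to-\infty$ such that $u_n(s_n,\cdot)$ has distance $\rho'$ from $x$. A subsequence of the translates $u_n(s_n+\cdot,\cdot)$ converges to a solution $w$ on the whole cylinder. It has $E(w)\le\hbar$, and $w(0,\cdot)$ has distance $\rho'$ from $x$.

By the choice of $\hbar$, all loops of $w$ lie in the $\rho$-ball. Its energy is finite, so every limit of its translates towards $\pm\infty$ is stationary and therefore equals $x$. Stokes' theorem gives $E(w)=\int w^*\omega=0$. Hence $w\equiv x$, contradicting $\rho'>0$. The other end is symmetric. ∎

The same $\hbar$ works for all shifts of $x$. This defines $\hbar(\gamma)$ for $\gamma\in\alpha$, and we define $\delta$ by (1). From now on, fix $H$ as in the Theorem and a number $\varepsilon$ with
$$\|H\|<\varepsilon<\delta.$$
Choose $J^H$ as in (F3a), and let $D^H=(H,J^H)$.

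**Lemma 2.** *Every nonstationary solution $w$ for $D^H$ with nondegenerate limits has index at least $1$.*

*Proof.* Write $w$ as the $d$-fold cover of a solution $\bar w$ of least period. The limits $y_\pm$ of $\bar w$ are nondegenerate because their covers are. By (F2) and (F3a), $\mu(y_+)>\mu(y_-)$. We can therefore choose the trivialization so that $\mu(y_-)\le0\le\mu(y_+)$. Then $\theta_-\le0\le\theta_+$, and (3) gives $\operatorname{ind}w\ge\operatorname{ind}\bar w\ge1$. ∎

Let $\chi(s)$ be smooth and nondecreasing, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. Choose a datum $D^-$ from $D^0$ to $D^H$ with Hamiltonian $\chi H$. Choose a datum $D^+$ from $D^H$ to $D^0$ with Hamiltonian $(1-\chi)H$. Both are to depend on $s$ only in $[-1,1]$.

We have $\kappa(D^-)=-\min H$ and $\kappa(D^+)=\max H$. Perturb both data as in (F3b), keeping
$$\kappa(D^-)+\kappa(D^+)<\varepsilon. \tag{4}$$
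These same data are used for all periods.

Fix a period $k$ occurring in $\alpha$. Let $x,x'$ be $k$-orbits parametrizing members of $\alpha$ of period $k$. Let $y$ range over the finite set of all $k$-orbits of $V_H$, simple or not. Define:

* $\mathcal U(x,y)$, the set of solutions for $D^-$ from $x$ to $y$ with index $0$ and energy at most $k\varepsilon$;
* $\mathcal V(y,x')$, the set of solutions for $D^+$ from $y$ to $x'$ with index $0$ and energy at most $k\varepsilon$.

The next statement is the usual composition law for continuation maps, taken one class at a time.

**Proposition 3.** *These sets are finite. If $Z\in\Gamma$ and $Z(\omega)\le0$, then the number of pairs*
$$(u,v)\in\bigsqcup_y\ \mathcal U(x,y)\times\mathcal V(y,x')\quad\text{with}\quad [u]+[v]=Z$$
*is odd if and only if $x=x'$ and $Z=0$.*

*Proof.* By (1), the energy bound $k\varepsilon$ is smaller than $\hbar(x)$ and $\hbar(x')$. So Lemma 1 and (F4) apply, and nothing breaks off at $x$ or $x'$.

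A limit of elements of $\mathcal U(x,y)$ thus consists of a solution for $D^-$ starting at $x$, followed by nonstationary solutions for $D^H$. The first piece is regular because $x$ is simple, so it has index at least $0$. Each other piece has index at least $1$ by Lemma 2. The total index is $0$, so there are no other pieces. Hence $\mathcal U(x,y)$ is compact and discrete, and so finite. The same argument applies to $\mathcal V(y,x')$.

Let $D$ be any datum with both ends $D^0$ and $\kappa(D)<\varepsilon$. Write $\mathcal M(D)$ for its set of solutions from $x$ to $x'$ of index $0$ and class $Z$. By (2), these have energy at most $k\varepsilon$.

By (4), this applies to $D=D^-\#_RD^+$. As $R\to\infty$, a limit of such solutions consists of a solution for $D^-$, some nonstationary solutions for $D^H$, and a solution for $D^+$. The same index count excludes the middle pieces and forces both outer pieces to have index $0$. So the limit is one of the pairs being counted. By (F5), for large $R$ the set $\mathcal M(D^-\#_RD^+)$ is regular and in bijection with these pairs.

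For $D=D^0$, inequality (2) forces the energy to vanish. Thus $\mathcal M(D^0)$ is a single regular point if $x=x'$ and $Z=0$, and is empty otherwise.

Finally, fix a large $R$. Join $D^0$ to $D^-\#_RD^+$ by multiplying the Hamiltonian by $\lambda\in[0,1]$ and interpolating the complex structures. Perturb this path as in (F3b), keeping $\kappa<\varepsilon$. By Lemma 1 and (F4), the sets $\mathcal M(D)$ along the path form a compact one-dimensional cobordism. So the counts at its two ends have the same parity. ∎

## 4. A determinant selects the orbits

Keep $k$ fixed. Choose one parametrization of each member of $\alpha$ of period $k$, and call these $x_1,\dots,x_n$. Likewise, let $y_1,\dots,y_m$ parametrize the distinct simple closed orbits of $V_H$ of period $k$.

**Proposition 4.** *There are a subset $S\subset\{1,\dots,m\}$, bijections $\sigma,\tau:\{1,\dots,n\}\to S$, and, for $a=1,\dots,n$, solutions*

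* *$u_a$ for $D^-$, from $x_a$ to a shift of $y_{\sigma(a)}$,*
* *$v_a$ for $D^+$, from $y_{\tau(a)}$ to a shift of $x_a$,*

*such that $\sum_a([u_a]+[v_a])=0$.*

*Proof.* Let $\zeta=e^{2\pi i/k}$. We work in the commutative group ring $\mathbb Z[\zeta][\Gamma]$, whose elements are finite sums $\sum c_Zq^Z$ with $c_Z\in\mathbb Z[\zeta]$. Put
$$\Phi(x,y)=\sum_{u\in\mathcal U(x,y)}q^{[u]},\qquad \Psi(y,x)=\sum_{v\in\mathcal V(y,x)}q^{[v]},$$
and
$$\Psi_b(y)=\sum_{j\in\mathbb Z/k}\zeta^j\,\Psi(y,T^jx_b).$$
The shift preserves index, energy and class, so $\Psi(Ty,Tx)=\Psi(y,x)$. It follows that
$$\Psi_b(Ty)=\zeta\,\Psi_b(y). \tag{5}$$
If $y$ is multiply covered, then $T^ly=y$ for some $0<l<k$. Since $\zeta^l\ne1$ and the coefficients are complex numbers, (5) gives
$$\Psi_b(y)=0\quad\text{for every multiply covered }y. \tag{6}$$

Define an $n\times m$ matrix $A$ and an $m\times n$ matrix $B$ by
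$$A_{ac}=\sum_{j\in\mathbb Z/k}\zeta^j\,\Phi(x_a,T^jy_c),\qquad B_{cb}=\Psi_b(y_c).$$
Each simple $k$-orbit of $V_H$ is uniquely of the form $T^jy_c$. Using (5) and then (6), we get
$$(AB)_{ab}=\sum_{y\text{ simple}}\Phi(x_a,y)\,\Psi_b(y)=\sum_{j\in\mathbb Z/k}\zeta^j\sum_{\text{all }y}\Phi(x_a,y)\,\Psi(y,T^jx_b).$$

Call a monomial $q^Z$ *positive* if $Z(\omega)>0$. We have $x_a=T^jx_b$ only when $a=b$ and $j=0$. So Proposition 3 says that, modulo $2$, the matrix $AB$ is the identity plus a matrix whose entries are combinations of positive monomials.

Products of positive monomials are positive. Hence the coefficient of $q^0$ in $\det(AB)$ lies in $1+2\mathbb Z[\zeta]$. It is nonzero, because $-1/2$ is not an algebraic integer.

The Cauchy–Binet formula states that
$$\det(AB)=\sum_{|S|=n}\det(A_S)\det(B_S),$$
where $A_S$ keeps the columns in $S$ and $B_S$ keeps the rows in $S$. Expand the right side completely. Every term has the form
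$$\pm\,\zeta^j\,q^{\sum_a([u_a]+[v_a])},$$
with $S,\sigma,\tau,u_a,v_a$ of the kind described in the statement. At least one term must have exponent $0$. ∎

## 5. The cylinders form a braid isotopy

Apply Proposition 4 to each period occurring in $\alpha$, and let $\beta$ be the set of all the selected orbits. These are distinct simple closed orbits of $V_H$, so $\beta$ is a braid.

Let $C_-\subset\mathbb R\times Y$ be the union of the graphs of all the $u_a$, over all periods. Define $C_+$ in the same way from the $v_a$. Then $C_-$ runs from $\alpha$ to $\beta$, and $C_+$ runs from $\beta$ to $\alpha$. At each end, every orbit is covered exactly once. So neither surface has double points for large $|s|$. By (F2), each has finitely many double points, all positive. We show that there are none.

Straighten the ends by a small fibrewise homotopy, so that for large $|s|$ they coincide with $\mathbb R\times\alpha$ or $\mathbb R\times\beta$. This changes neither the double points nor the classes. Truncate both surfaces, and join them along $\beta$ and along $\alpha$. The result is a closed oriented immersed surface
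$$C\subset S^1\times Y.$$
It is transverse to $\xi$, so its normal bundle is $\xi|_C$. Pushing $C$ off itself along a section of this bundle gives the double point formula
$$2\Delta(C)=[C]\cdot[C]-\langle e(\xi),[C]\rangle. \tag{7}$$
Here $e(\xi)$ is the Euler class, and $\Delta(C)$ is the sum of the local intersection numbers over unordered pairs of sheets.

Formula (7) also holds for the embedded surface $C_0=S^1\times\alpha$. We claim that $C$ and $C_0$ have the same real homology class. By the Künneth formula, it suffices to integrate two kinds of forms.

* A closed 2-form pulled back from $Y$ integrates to zero on $C_0$. It also integrates to zero on $C$, because the classes in Proposition 4 sum to zero.
* A form $ds\wedge\nu$, with $\nu$ a closed 1-form on $Y$, has the same integral on both surfaces, because every $s$-slice of $C$ is homologous to $\alpha$.

The claim and (7) give $\Delta(C)=\Delta(C_0)=0$. All double points of $C$ are positive, so there are none.

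Thus the $s$-slices of the straightened $C_-$ are embedded links transverse to the fibres of $\pi$. They form a smooth isotopy of braids from $\alpha$ to $\beta$. If it touches $\partial Y$, push it inward along the collars. Applying $f_H$ proves the Theorem. ∎

## References

[AM] M. R. R. Alves and M. Meiwes, *Braid stability and the Hofer metric*, Ann. H. Lebesgue **7** (2024), 521–581.

[AMS] M. R. R. Alves, M. Meiwes and B. Sohn, *Robustness of topological entropy under small area deformations*, arXiv:2608.31132.

[AD] M. Audin and M. Damian, *Morse Theory and Floer Homology*, Universitext, Springer, 2014.

[DS] S. Dostoglou and D. Salamon, *Self-dual instantons and holomorphic curves*, Ann. of Math. **139** (1994), 581–640.

[G] N. Grunder, *Braid stability and a Floer theory of braid isotopies*, arXiv:2609.34961.

[H1] M. Hutchings, *An index inequality for embedded pseudoholomorphic curves in symplectizations*, J. Eur. Math. Soc. **4** (2002), 313–361.

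[H2] M. Hutchings, *Braid stability for periodic orbits of area-preserving surface diffeomorphisms*, arXiv:2303.07133.

[HN] M. Hutchings and J. Nelson, *Cylindrical contact homology for dynamically convex contact forms in three dimensions*, J. Symplectic Geom. **14** (2016), 983–1012.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[M] F. Morabito, *Hamiltonian braids via generating functions*, arXiv:2410.06495.

[PS] L. Polterovich and E. Shelukhin, *Autonomous Hamiltonian flows, Hofer's geometry and persistence modules*, Selecta Math. **22** (2016), 227–296.

[S] D. Salamon, *Lectures on Floer homology*, in *Symplectic Geometry and Topology*, IAS/Park City Math. Ser. **7**, Amer. Math. Soc., 1999, 143–229.

[W] C. Wendl, *Lectures on Symplectic Field Theory*, arXiv:1612.01009.
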